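\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Xsym}{X_s}
\newcommand{\Xfrob}{X_{\mathrm{Frob}}}
\newcommand{\Xfrobsym}{X_{\mathrm{Frob},s}}

\title{Bounding the Variance of Nonabelian Permanent Estimators\\ via Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One can estimate the permanent of an $n \times n$ matrix by multiplying its
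entries by random $d \times d$ matrices and taking a noncommutative
determinant. Moore and Russell bounded the critical ratio of these estimators,
for the Cayley determinant and for Barvinok's symmetrized determinant, in both
the Gaussian and the Haar measure. Their proof uses cycle covers, tensor
diagrams, and the characters of the symmetric group.

We give a short proof that needs none of these. Passing from the Haar measure
to the Gaussian measure can only raise the critical ratio, and the
Cauchy--Schwarz inequality then shows that the identity matrix is the worst
input. What remains is a sum of $2^n$ terms, each at most $1$. For the Cayley
determinant it equals $(1+1/d)^n+(1-1/d)^n$, and for the symmetrized
determinant a two-to-one map shows that it is at most $2\e^{2n^2/d}$. For
constant $d$, the resulting bound of $2^n$ improves on the earlier
$2^{2n} n^{-d+O(1)}$, and in the Gaussian measure it is tight up to a
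polynomial factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $A$ be an $n \times n$ matrix with nonnegative entries, and let
$\perm A = \sum_{\pi \in S_n} \prod_i A_{i,\pi i}$. Exact computation of
$\perm A$ is \#P-hard~\cite{valiant}, while Markov chains approximate it in
polynomial time~\cite{jsv}. An older, algebraic approach is due to Godsil and
Gutman~\cite{gg}: attach independent random signs to the numbers
$\sqrt{A_{ij}}$, and square the determinant. The result has mean $\perm A$. By
Chebyshev's inequality, the number of samples needed from such an estimator $Y$
is controlled by its \emph{critical ratio}
\[
R[Y] = \frac{\Exp[Y^2]}{\Exp[Y]^2} \, .
\]
Karmarkar, Karp, Lipton, Lov\'asz, and Luby~\cite{kklll} lowered this ratio by
using complex roots of unity in place of signs. Chien, Rasmussen, and
Sinclair~\cite{crs} lowered it further with Clifford algebras.

Here the signs are replaced by matrices. Put
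$M_{ij} = \sqrt{A_{ij}} \,\rho_{ij}$, where the $\rho_{ij}$ are independent
random $d \times d$ matrices. They follow either the \emph{Haar measure} on the
unitary group, or the \emph{Gaussian measure}, whose entries are independent
circular complex Gaussians of mean $0$ and variance $1/d$. The Cayley
determinant and the symmetrized determinant of $M$ are
\begin{align*}
\det M &= \sum_{\pi \in S_n} \sgn(\pi) \, M_{1,\pi 1} \cdots M_{n,\pi n} \, , \\
\sdet M &= \frac{1}{n!} \sum_{\alpha,\pi \in S_n} \sgn(\pi) \,
M_{\alpha 1,\pi \alpha 1} \cdots M_{\alpha n,\pi \alpha n} \, .
\end{align*}
The first is hard to compute even for $d=2$~\cite{chss}. The second was
introduced by Barvinok~\cite{barvinok}, who gave a polynomial-time algorithm
for it when $d$ is fixed. Moore and Russell~\cite{mr} studied the estimators
\[
X = \abs{\tr \det M}^2 \quad \text{and} \quad \Xsym = \abs{\tr \sdet M}^2 \, .
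\]
Their main theorem~\cite[Theorem~1]{mr} states that, in both measures,
\begin{equation}
\label{eq:mr}
R[X] = \bigl(1+O(1/d)\bigr)^n , \qquad
R[\Xsym] \le 2^{2n} n^{-d+O(1)} \text{ for fixed $d$}, \qquad
R[\Xsym] = O\bigl(\e^{4n^2/d}\bigr) \, .
\end{equation}
We prove it in the following explicit form. Throughout, we assume that
$\perm A > 0$.

\begin{theorem}
\label{thm:main}
For all $n,d \ge 1$ and all $A$, in both the Haar and the Gaussian measure,
\begin{align}
R[X] &\le \left(1+\frac1d\right)^n + \left(1-\frac1d\right)^n ,
\label{eq:unsym} \\
R[\Xsym] &\le 2^n ,
\label{eq:sym-constant} \\
R[\Xsym] &\le 2 \prod_{k=0}^{2n-1} \left(1+\frac{k}{d}\right) \le 2\,\e^{2n^2/d} \, .
\label{eq:sym-growing}
\end{align}
In the Gaussian measure, \eqref{eq:unsym} is an equality when $A$ is the
identity matrix.
\end{theorem}

These three bounds give the three parts of~\eqref{eq:mr}. The right side
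of~\eqref{eq:unsym} is at most $2(1+1/d)^n$, and hence at most $(1+3/d)^n$ when
$n \ge d$. (For $d \gg n$, the first part of~\eqref{eq:mr} must be read as
allowing a constant factor, since the equality case has $R[X] \ge 2$. The same
factor is present in the calculation in~\cite[Section~3]{mr}.) For fixed $d$ we
have $2^n = O(2^{2n} n^{-d})$, so~\eqref{eq:sym-constant} gives the second part
with exponential room to spare. The third follows from~\eqref{eq:sym-growing}.

The same method yields two complements, neither of which is needed for
Theorem~\ref{thm:main}. The first recovers the lower bound
of~\cite[Theorem~2]{mr}, with $n^{d-1}$ in place of $n^d$.

\begin{theorem}
\label{thm:lower}
If $A$ is the identity matrix, then in the Gaussian measure
\[
R[\Xsym] \ge \frac{2^n}{d^2 (n+1)^{d-1}} \, .
\]
In the Haar measure, the same bound holds with an extra factor of
$(1+1/d)^{-n}$.
\end{theorem}

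The second transfers both theorems to $\Xfrob = \norm{\det M}^2$ and
$\Xfrobsym = \norm{\sdet M}^2$, where $\norm{\cdot}$ is the Frobenius norm. It
serves the purpose of~\cite[Theorem~3]{mr}, though it is a different
inequality.

\begin{theorem}
\label{thm:frob}
Let $X^+$ be the estimator $X$ for the block-diagonal matrix $(1) \oplus A$ of
size $n+1$. In both measures,
\[
\frac12 \,R[X^+] \le R[\Xfrob] \le \frac{d+1}{2d} \,R[X^+] \, .
\]
The same relation holds between $\Xsym^+$ and $\Xfrobsym$.
\end{theorem}

The proof of~\eqref{eq:mr} in~\cite{mr} organizes the second moment by colored
double cycle covers of the graph of $A$. It handles the Haar measure through
the tensor square of the defining representation, at a cost of
$(1+O(1/d))^n$. In the symmetrized case it then estimates two averages over
commutators, using the Murnaghan--Nakayama rule and Kostka numbers.
Dubach~\cite{dubach} later computed both averages exactly from the eigenvalues
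of Gaussian matrices. Our proof computes neither. The graph of $A$ is removed
by one inequality, the Haar measure costs nothing, and for~\eqref{eq:sym-growing}
it is enough to compare with a sum over all permutations.

Several ingredients are borrowed. The use of the weights $d^{c(\pi)}$, where
$c(\pi)$ counts cycles, and of the swaps $w_S$ below comes from~\cite{mr}, as
does the expression in~\eqref{eq:unsym}. The expansion of a fourth moment as a
sum over subsets is familiar from the product test for quantum
states~\cite{mkb,hm} and from Kronecker trace estimation~\cite{ma}; the bound
$2^n$ for Gaussian multilinear forms is a standard consequence. Exchanging
variables one at a time is Lindeberg's method~\cite{lindeberg}. The moments of
$\tr BU$ for Haar-distributed $U$ are also known, see~\cite{kms,summing}; we
derive the one we need by hand. Our contribution is to reduce the problem to
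these facts and to the count in Section~\ref{sec:sym}.

Section~\ref{sec:exp} puts the two estimators in a common form and finds their
expectations. Sections~\ref{sec:unsym} and~\ref{sec:sym} treat the second
moments, proving Theorem~\ref{thm:main} and then Theorem~\ref{thm:lower}.
Section~\ref{sec:frob} proves Theorem~\ref{thm:frob}, and
Section~\ref{sec:conclusion} notes what is left open.

\section{The expectation}
\label{sec:exp}

Write $[m]=\{1,\ldots,m\}$. We regard a string $u \in [d]^m$ as a map
$[m] \to [d]$, so that $(u\sigma)_i = u_{\sigma i}$ for $\sigma \in S_m$. We
have $u\sigma=u\tau$ exactly when $u$ is constant on the cycles of
$\tau\sigma^{-1}$. Hence
\begin{equation}
\label{eq:N}
N(\sigma,\tau) := \abs{\{ u \in [d]^m : u\sigma = u\tau \}} = d^{\,c(\tau\sigma^{-1})} \, .
\end{equation}

Let $r=(1\;2\;\cdots\;n)$. For $d \times d$ matrices $B_1,\ldots,B_n$ and
$\alpha \in S_n$,
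\[
\tr (B_{\alpha 1} \cdots B_{\alpha n})
= \sum_{u \in [d]^n} \prod_{i=1}^n (B_i)_{u_i,\,u_{\gamma i}} \, ,
\qquad \text{where } \gamma = \alpha r \alpha^{-1} \, .
\]
If $\alpha$ is uniform, then $\gamma$ is a uniform $n$-cycle. This lets us
treat the two determinants together. In the unsymmetrized case, put
$F=\tr\det M$ and $\Gamma=\{r\}$. In the symmetrized case, put $F=\tr\sdet M$
and let $\Gamma$ be the set of all $n$-cycles. The estimator is $\abs{F}^2$,
and in both cases
\begin{equation}
\label{eq:F}
F = \sum_{j \in [n]^n} \;\sum_{u,v \in [d]^n} D(j) \, t(u,v)
\prod_{i=1}^n (\rho_{i,j_i})_{u_i,v_i} \, ,
\end{equation}
where
\[
D(j) = \begin{cases}
\sgn(j) \prod_i \sqrt{A_{i,j_i}} & \text{if $j$ is a permutation,} \\
0 & \text{otherwise,}
\end{cases}
\qquad\quad
t(u,v) = \Pr_{\gamma \in \Gamma}[\,v = u\gamma\,] \, .
\]
Thus the coefficient array of $F$ is a tensor product $D \otimes t$, and $A$
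enters only through $D$.

In either measure, the entries of the $\rho_{ij}$ are uncorrelated, with mean
$0$ and variance $1/d$. (For the Haar measure, use its invariance under
permuting rows or columns and multiplying them by phases.) Different values of
$i$ involve independent matrices, so the monomials in~\eqref{eq:F} are
orthogonal. Writing $\norm{\cdot}^2$ for the sum of the squared entries of an
array, we get
\begin{equation}
\label{eq:mean}
\Exp \abs{F}^2 = d^{-n} \norm{D}^2 \norm{t}^2 , \qquad
\norm{D}^2 = \perm A \, , \qquad
\norm{t}^2 = \Exp_{\gamma,\gamma' \in \Gamma} N(\gamma,\gamma') \, .
\end{equation}
So each estimator has mean proportional to $\perm A$, and the mean is the same
in the two measures.

\section{The second moment: two reductions and the unsymmetrized case}
\label{sec:unsym}

The lemmas in this section apply to both determinants. We first dispose of the
Haar measure, for which we need a single moment.

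\begin{lemma}
\label{lem:haar}
If $U$ is Haar-distributed and $B$ is a fixed $d \times d$ matrix, then
\[
\frac{2\norm{B}^4}{d(d+1)} \le \Exp \abs{\tr BU}^4 \le \frac{2\norm{B}^4}{d^2} \, .
\]
\end{lemma}

\begin{proof}
The case $d=1$ is immediate, so let $d \ge 2$. By scaling and the singular
value decomposition, we may take $B$ diagonal, with entries $b_i \ge 0$ and
$\sum_i b_i^2=1$. Then $s = \sum_i b_i^4$ lies in $[1/d,1]$. Put
$p_{ij}=\abs{U_{ij}}^2$. Invariance under row phases and under permutations
gives
\[
\Exp \Bigl| \sum_i b_i U_{ii} \Bigr|^4
= s \Exp[p_{11}^2] + 2(1-s) \Exp[p_{11}p_{22}] \, .
\]
A column of $U$ is a uniform unit vector in $\C^d$, so $p_{11}$ has the
$\mathrm{Beta}(1,d-1)$ distribution, with $\Exp[p_{11}]=1/d$ and
$\Exp[p_{11}^2]=2/(d(d+1))$. The rows and columns of $(p_{ij})$ sum to $1$, so
$\sum_{i,j \ge 2} p_{ij} = d-2+p_{11}$. Multiplying by $p_{11}$ and averaging,
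\[
(d-1)^2 \Exp[p_{11}p_{22}] = \frac{d-2}{d} + \frac{2}{d(d+1)} = \frac{d-1}{d+1} \, .
\]
Therefore $\Exp\abs{\tr BU}^4 = 2(1-s/d)/(d^2-1)$. The values at $s=1$ and
$s=1/d$ are the two bounds.
\end{proof}

If $\rho$ is Gaussian, then $\tr B\rho$ is a complex Gaussian of variance
$\norm{B}^2/d$. Its fourth absolute moment is $2\norm{B}^4/d^2$, which is
exactly the upper bound above.

\begin{lemma}
\label{lem:replace}
The critical ratio of $\abs{F}^2$ in the Haar measure is at most its critical
ratio in the Gaussian measure.
\end{lemma}

\begin{proof}
The means agree, so we need only compare $\Exp\abs{F}^4$. Change the
$\rho_{ij}$ from Haar to Gaussian one at a time. At each step, condition on all
matrices except the one being changed, which we call $\rho$. Since no monomial
of~\eqref{eq:F} uses $\rho$ twice, $F=a+L$ with $L=\tr B\rho$, where $a$ and
$B$ are fixed. In both measures the law of $L$ is invariant under
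multiplication by a phase, so
\begin{equation}
\label{eq:step}
\Exp\abs{a+L}^4 = \abs{a}^4 + 4\abs{a}^2 \Exp\abs{L}^2 + \Exp\abs{L}^4 \, .
\end{equation}
The change leaves $\Exp\abs{L}^2=\norm{B}^2/d$ as it is, and by
Lemma~\ref{lem:haar} it does not decrease $\Exp\abs{L}^4$.
\end{proof}

Next we dispose of $A$. Let $T$ be a real array indexed by $I^n$, where $I$ is
a finite set. For $S \subseteq [n]$, define
\[
Q_S(T) = \sum_{x,y \in I^n} T(x)\,T(y)\,T(x^S)\,T(y^S) \, ,
\]
where the pair $(x^S,y^S)$ is obtained from $(x,y)$ by exchanging $x_i$ and
$y_i$ for every $i \in S$. This exchange is a bijection on pairs, so the
Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:cs}
Q_S(T) \le \norm{T}^4 \, .
\end{equation}
We apply this definition to $D$ with $I=[n]$, to $t$ with $I=[d]^2$, and to
$D \otimes t$ with $I=[n]\times[d]^2$.

\begin{lemma}
\label{lem:subsets}
In both measures and for every $A$,
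\begin{equation}
\label{eq:master}
R\bigl[\abs{F}^2\bigr] \le \sum_{S \subseteq [n]} \frac{Q_S(t)}{\norm{t}^4} \, .
\end{equation}
Equality holds in the Gaussian measure when $A$ is the identity matrix.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:replace} we may assume that the measure is Gaussian. For
$a \in [n]\times[d]^2$, let $g_i(a)$ be the corresponding entry of
$(\rho_{i1},\ldots,\rho_{in})$. These are independent complex Gaussians, so
\[
\Exp\Bigl[ g_i(a)\, g_i(b)\, \overline{g_i(a')}\; \overline{g_i(b')} \Bigr]
= d^{-2} \bigl( \delta_{aa'}\delta_{bb'} + \delta_{ab'}\delta_{ba'} \bigr) \, .
\]
Expand $\abs{F}^4$ using~\eqref{eq:F}, apply this identity for each $i$, and
let $S$ be the set of $i$ at which we take the second term. This gives
\[
\Exp\abs{F}^4 = d^{-2n} \sum_S Q_S(D \otimes t) = d^{-2n} \sum_S Q_S(D)\,Q_S(t) \, .
\]
Now $Q_S(t) \ge 0$ because $t \ge 0$, and $Q_S(D) \le \norm{D}^4$
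by~\eqref{eq:cs}. Dividing by the square of the mean~\eqref{eq:mean}
proves~\eqref{eq:master}. If $A$ is the identity, then $D$ has just one nonzero
entry, and $Q_S(D)=\norm{D}^4$ for all $S$.
\end{proof}

It remains to write out $Q_S(t)$. Let $\Gamma \times \Gamma \subseteq S_{2n}$
act on the two halves of $[2n]$, and let $w_S = \prod_{i \in S} (i\;\;n{+}i)$.
Given $x=(u,v)$ and $y=(u',v')$, form the concatenations $\bu=(u,u')$ and
$\bv=(v,v')$ in $[d]^{2n}$. The exchange replaces these by $\bu w_S$ and
$\bv w_S$. Thus, with $\sigma$ and $\tau$ independent and uniform in
$\Gamma\times\Gamma$,
\[
t(x)\,t(y) = \Pr_\sigma[\,\bv = \bu\sigma\,] \quad\text{and}\quad
t(x^S)\,t(y^S) = \Pr_\tau[\,\bv = \bu\, w_S \tau w_S\,] \, .
\]
Multiplying, and summing over $\bu$ and $\bv$, we obtain
\begin{equation}
\label{eq:Q}
Q_S(t) = \Exp_{\sigma,\tau} N(\sigma,\, w_S \tau w_S)
= \Exp_{\sigma,\tau} d^{\,c(w_S \tau w_S \sigma^{-1})} \, .
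\end{equation}

In the unsymmetrized case we have $\norm{t}^2=d^n$ and $\sigma=\tau=(r,r)$.
Since $\sigma w_S \sigma^{-1} = w_{rS}$, the permutation in~\eqref{eq:Q} is
$w_S w_{rS} = w_{S \triangle rS}$, which has $2n-\abs{S \triangle rS}$ cycles.
Here $\abs{S \triangle rS}$ is the number of times the indicator of $S$ changes
value as we go once around the cycle. The right side of~\eqref{eq:master} is
therefore
\[
\sum_{S \subseteq [n]} d^{-\abs{S \triangle rS}}
= \tr \begin{pmatrix} 1 & 1/d \\ 1/d & 1 \end{pmatrix}^{\!n}
= \left(1+\frac1d\right)^n + \left(1-\frac1d\right)^n .
\]
This proves~\eqref{eq:unsym}, along with its equality case.

\section{The second moment: the symmetrized case}
\label{sec:sym}

Now let $\Gamma$ be the set of all $n$-cycles. By~\eqref{eq:cs}, each of the
$2^n$ terms in~\eqref{eq:master} is at most $1$. This already
proves~\eqref{eq:sym-constant}.

For~\eqref{eq:sym-growing}, the point is that the map
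\[
(S,\tau) \longmapsto w_S \tau w_S \, , \qquad
S \subseteq [n], \quad \tau \in \Gamma\times\Gamma \, ,
\]
is at most two-to-one. Indeed, $w_S\tau w_S$ has exactly two cycles, and one of
them is supported on $w_S([n])$. Choosing which one determines $S$, and then
$\tau$ is determined as well. So for fixed $\sigma$, each element of $S_{2n}$
occurs at most twice as $w_S\tau w_S\sigma^{-1}$, and~\eqref{eq:Q} gives
\[
\sum_S Q_S(t) \le \frac{2}{\abs{\Gamma}^2} \sum_{\pi \in S_{2n}} d^{\,c(\pi)}
= \frac{2}{\abs{\Gamma}^2} \, d(d+1)\cdots(d+2n-1) \, .
\]
The last identity is the usual one: when we build $\pi$ an element at a time,
the element $k+1$ either starts a new cycle or follows one of the $k$ earlier
elements. On the other hand, the terms with $\gamma=\gamma'$
in~\eqref{eq:mean} show that $\norm{t}^2 \ge d^n/\abs{\Gamma}$. The factors of
$\abs{\Gamma}$ cancel in~\eqref{eq:master}, leaving
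\[
R[\Xsym] \le 2\prod_{k=0}^{2n-1}\left(1+\frac kd\right) \le 2\,\e^{n(2n-1)/d} \, .
\]
This is~\eqref{eq:sym-growing}, and Theorem~\ref{thm:main} is proved. \qed

\medskip
We turn to the lower bound. The collision inequality in its proof does the job
that the trivial character does in~\cite{mr}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $u \in [d]^m$, let $O(u)$ be the set of rearrangements of $u$. The number
of such sets is
\[
K_m = \sum_{u \in [d]^m} \frac{1}{\abs{O(u)}} = \binom{m+d-1}{d-1} \le (m+1)^{d-1} \, .
\]
In the Gaussian measure~\eqref{eq:master} is an equality, and we bound its
numerator and denominator in turn.

Let $S$ and $S'$ be independent uniform subsets of $[n]$. Conjugating both
arguments of $N$ in~\eqref{eq:Q} by $w_{S'}$ does not change its value. It
turns them into $\pi = w_{S'}\sigma w_{S'}$ and
$\pi' = w_{S \triangle S'} \,\tau\, w_{S \triangle S'}$, which are independent
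and identically distributed. Two independent samples from one distribution on
$O(\bu)$ agree with probability at least $1/\abs{O(\bu)}$, so
\[
\sum_S Q_S(t) = 2^n \sum_{\bu \in [d]^{2n}} \Pr[\,\bu\pi=\bu\pi'\,] \ge 2^n K_{2n} \, .
\]

For the denominator, we claim that $t(u,v) \le d/\abs{O(u)}$. Let $J$ be the
set of positions of a most frequent letter of $u$, so that $\abs{J} \ge n/d$.
The set $P=\{\pi \in S_n : u\pi=v\}$ has at most $n!/\abs{O(u)}$ elements, and
it is a union of cosets $\Sym(J)\,\pi$. Suppose that such a coset contains an
$n$-cycle $\gamma$, and let $\gamma_J$ be the first-return map of $\gamma$ on
$J$. For $h \in \Sym(J)$, the first-return map of $h\gamma$ is $h\gamma_J$. So
$h\gamma$ can be an $n$-cycle only if $h\gamma_J$ is a $\abs{J}$-cycle, which
happens for a fraction $1/\abs{J}$ of all $h$. Thus $P$ contains at most
$\abs{P}/\abs{J} \le d\,(n-1)!/\abs{O(u)}$ of the $(n-1)!$ elements of
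$\Gamma$, proving the claim. Since $\sum_v t(u,v)=1$, it follows that
$\norm{t}^2 \le dK_n$, and so
\[
R[\Xsym] \ge \frac{2^n K_{2n}}{d^2 K_n^2} \ge \frac{2^n}{d^2 K_n}
\ge \frac{2^n}{d^2 (n+1)^{d-1}} \, .
\]

For the Haar measure, the lower bound in Lemma~\ref{lem:haar} shows that each
change in the proof of Lemma~\ref{lem:replace} multiplies~\eqref{eq:step} by at
most $1+1/d$. When $A$ is the identity, there are only $n$ matrices to change.
\end{proof}

\section{The Frobenius estimators}
\label{sec:frob}

Let $Z$ be $\det M$ or $\sdet M$, and let $\rho_0$ be the random matrix in the
new corner of $(1)\oplus A$. For this larger matrix, the trace of the
corresponding determinant is
\[
F^+ = \tr(\rho_0 Z) \, .
\]
This is immediate for $\det$. For $\sdet$, rotate each product under the trace
until $\rho_0$ comes first; the remaining factors are then in uniformly random
order. Now condition on $Z$ and average over $\rho_0$. By Lemma~\ref{lem:haar}
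and the remark after it,
\[
\Exp\abs{F^+}^2 = \frac1d \Exp\norm{Z}^2
\quad\text{and}\quad
\frac{2}{d(d+1)} \Exp\norm{Z}^4 \le \Exp\abs{F^+}^4 \le \frac{2}{d^2} \Exp\norm{Z}^4 \, .
\]
Hence the critical ratio of $\abs{F^+}^2$ is between $2d/(d+1)$ and $2$ times
that of $\norm{Z}^2$. This proves Theorem~\ref{thm:frob}. \qed

\section{Conclusions}
\label{sec:conclusion}

For every $n$ and $d$, and for either determinant, the largest critical ratio
is attained by the identity matrix in the Gaussian measure. For the Cayley
determinant this worst case is known exactly. For the symmetrized determinant
with $d$ fixed, it is $2^n$ up to a polynomial factor, which closes the gap
between the bases $2$ and $4$ left in~\cite{mr}. By Theorem~\ref{thm:frob}, the
same growth rates hold for the Frobenius estimators.

We have not determined how fast $d$ must grow for $R[\Xsym]$ to stay bounded.
By~\eqref{eq:sym-growing}, $d$ of order $n^2$ is enough, but that bound
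replaces a small set of permutations by all of $S_{2n}$ and may be far from
tight. Barvinok's conjecture~\cite{barvinok}, that the symmetrized estimator is
typically accurate to within a factor $\gamma_d^n$ with $\gamma_d \to 1$, is
likewise not decided by these moment bounds.

\end{document}
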